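# An angle-independent GUP-corrected Hawking temperature for the hot NUT Kerr Newman Kasuya Anti de Sitter black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

In this work, we study scalar tunnelling from the hot NUT Kerr Newman Kasuya Anti de Sitter (HNKNK AdS) black hole under the generalised uncertainty principle (GUP), without separating variables or freezing the polar angle. We show that the deformed Hamilton-Jacobi equation has no separated solution when the black hole rotates. We construct exact non-separated solutions, at finite values of the GUP parameter, whose imaginary part across the horizon is the same at every angle. The resulting temperature is fixed, with a controlled error, by a Bohr-Sommerfeld level of an explicit Hamiltonian on the horizon. We obtain the complete first-order correction, which raises the temperature near extremality, and a closed form to all orders at low energy. At first order we also remove the WKB approximation.

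## 1 Introduction

Hawking radiation [1] can be described as tunnelling through the horizon, either along null geodesics [2] or with the Hamilton-Jacobi method [3, 4]. The second method adapts readily to the GUP, and it has been used to find corrected temperatures of fermions and scalars [5, 6]. For static black holes, Tao, Wang and Yang [7] obtained the full first-order correction for massive charged particles and an all-order series for massless neutral ones.

Rotating black holes have been treated by carrying out the radial integral at a fixed polar angle. Wang, Yang and Ying [8] found in this way a Kerr temperature that varies with $\theta$. The same dependence appears for vector bosons [9] and charged fermions [10]. Meitei et al. [11] avoided it by considering emission along the axis only. For the HNKNK AdS black hole, Singh and Chandi [12] assumed an action of the form $R(r)+W(\theta)$ and obtained

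$$T=T_0\Big[1-\frac{\beta}{2}\Big(m^2+\frac{(\partial_\theta W)^2}{\Sigma(r_h,\theta)}\Big)\Big],\tag{1}$$

where $\beta$ is the GUP parameter. They concluded that the correction lowers the temperature. To our knowledge, the coupled radial and angular problem has not been solved for any rotating black hole.

This paper solves that problem near the horizon. We find that each solution has a single tunnelling exponent, so the angular dependence in Eq. (1) comes from the separation ansatz. Equation (1) also lacks terms of the same order in $\beta$, and these can reverse the sign of the correction. Our construction rests on the absence of small divisors for complex invariant tori. We take this idea from Melin and Sjöstrand [13], and its combination with averaging from Hitrik and Sjöstrand [14], who used both in spectral theory. The version needed here is proved in full.

The paper is arranged as follows. Section 2 describes the spacetime and introduces coordinates adapted to the horizon. Section 3 gives the deformed equation in the dragging frame. Section 4 constructs its solutions and derives the temperature, and Section 5 discusses the results. We set $G=c=\hbar=1$.

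## 2 Hot NUT Kerr Newman Kasuya Anti de Sitter spacetime

The black hole has mass $M$, rotation parameter $a$, NUT parameter $n$, charges $Q_e,Q_m$ and AdS radius $y$. Its metric is

$$ds^2=-\frac{\Delta}{\Sigma}\Big(dt-\frac h\Xi d\phi\Big)^2+\frac D\Sigma\Big(a\,dt-\frac{\xi^2}\Xi d\phi\Big)^2+\frac\Sigma\Delta dr^2+\frac\Sigma{\Delta_\theta}d\theta^2,\tag{2}$$

where

$$\xi^2=r^2+a^2+n^2,\qquad h=a\sin^2\theta-2n\cos\theta,\qquad \Xi=1-a^2/y^2,$$
$$\Sigma=\xi^2-ah=r^2+(n+a\cos\theta)^2,\qquad D=\Delta_\theta\sin^2\theta .$$

We use the aligned dyonic potential

$$A=-\frac{Q_er+nQ_m}{\Sigma}\Big(dt-\frac h\Xi d\phi\Big)-\frac{Q_m\cos\theta}{\Sigma}\Big(a\,dt-\frac{\xi^2}{\Xi}d\phi\Big).\tag{3}$$

The structure functions used in [12] are

$$\Delta=\xi^2\Big(1+\frac{r^2+5n^2}{y^2}\Big)-2(Mr+n^2)+Q_e^2+Q_m^2,\qquad \Delta_\theta=1-\frac{a^2\cos^2\theta}{y^2}.$$

We need only two properties: $\Delta$ is a polynomial in $r$ with a zero $r_h>0$ at which $\Delta'>0$, and $\Delta_\theta$ is a positive polynomial in $\cos\theta$. The results therefore hold equally for the Kerr-Newman-NUT-AdS structure functions of [15].

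Primes and dots denote $\partial_r$ and $\partial_\theta$. In formulae on the horizon, all functions are evaluated at $r_h$. The surface gravity is $\kappa=\Delta'/(2\xi^2)$, and $T_0=\kappa/2\pi$.

We work on a closed interval of angles inside $(0,\pi)$. In terms of $\ell=\int_{r_h}^r dr/\sqrt\Delta$, the metric of the $(r,\theta)$ plane is $\Sigma(d\ell^2+d\theta^2/\Delta_\theta)$. It is analytic at $\ell=0$ and invariant under $\ell\to-\ell$. Gaussian normal coordinates based on $\ell=0$ bring it to the form $d\rho^2+\gamma\,d\vartheta^2$, with $\vartheta=\theta$ on the horizon. By the reflection symmetry, $r$, $\theta$ and $\gamma$ are analytic functions of $z=\rho^2$ and $\vartheta$.

The function $z$ obeys $\Delta(\partial_rz)^2+\Delta_\theta(\partial_\theta z)^2=4\Sigma z$. Putting $x=r-r_h$ and $z=z_1x+z_2x^2+\dots$, we get

$$z_1=\frac{4\Sigma}{\Delta'},\qquad \frac{3z_2}{z_1}=\frac{2r_h}{\Sigma}-\frac{\Delta''}{2\Delta'}-\frac{\Delta_\theta\dot\Sigma^2}{\Delta'\Sigma^2}.\tag{4}$$

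Thus $(z,\vartheta)$ are analytic coordinates across the horizon, and $z<0$ is the interior.

## 3 Generalised Klein-Gordon equation and frame dragging

For a scalar of mass $m$ and charge $q$, the generalised Klein-Gordon equation of [8, 12] has the WKB limit

$$U=X(1-2\beta X).\tag{5}$$

Here $U$ is the squared energy measured in the dragging frame, and $X$ is $m^2$ plus the squared spatial momentum. With $\pi_\mu=\partial_\mu I-qA_\mu$, these are

$$U=-\frac{(g^{t\mu}\pi_\mu)^2}{g^{tt}},\qquad X=U+g^{\mu\nu}\pi_\mu\pi_\nu+m^2 .$$

We take $I=-\omega t+j\phi+S(r,\theta)$ and define

$$P=\xi^2\omega-a\Xi j-q(Q_er+nQ_m),\qquad L=\Xi j-h\omega-qQ_m\cos\theta .$$

Inverting the metric gives

$$U=\frac{(\xi^2P+\Delta hL/D)^2}{\Sigma\Delta\,(\xi^4-\Delta h^2/D)},\qquad 
X=m^2+\frac{\Delta(\partial_rS)^2+\Delta_\theta(\partial_\theta S)^2}{\Sigma}+\frac{(\xi^2L+hP)^2}{\Sigma(\xi^4D-\Delta h^2)}.\tag{6}$$

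The last term is the azimuthal momentum, which we retain. The energy relative to the horizon is $E=P(r_h)/\xi^2(r_h)$. We assume $E>0$ and put

$$\varepsilon=E/\kappa=2P/\Delta' .$$

The branch of Eq. (5) that reduces to the ordinary theory as $\beta\to0$ is

$$\beta X=G(\beta U),\qquad G(s)=\tfrac14\big(1-\sqrt{1-8s}\big).$$

**Absence of separated solutions.** On this branch,

$$\Delta(\partial_rS)^2+\Delta_\theta(\partial_\theta S)^2=\frac{P^2}{\Delta}-\frac{L^2}{D}-m^2\Sigma+\Sigma\Big[\frac{G(\beta U)}{\beta}-U\Big].$$

If $S=R(r)+W(\theta)$ on some open set, then $\partial_r\partial_\theta$ annihilates the last term there. That term is algebraic in $r$, so the identity can be continued to the horizon.

Near the horizon $\Sigma U=P^2/(\Delta'x)+O(1)$, and the pole does not depend on $\theta$. On the other hand,

$$\Sigma\,G(\beta U)=\pm\sqrt{-\frac{\beta P^2\Sigma}{2\Delta'x}}+O(1).$$

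The leading term of the mixed derivative is therefore a non-zero multiple of $x^{-3/2}\partial_\theta\sqrt\Sigma$. Hence no separated solution exists when $a\neq0$ and $\beta\ne0$.

**Form near the horizon.** By Eqs. (4) and (6), $\sqrt{zU}$ is analytic and equals $\varepsilon$ at $z=0$ for every angle. With $p=\partial_\vartheta S$, we can write

$$U=\frac{(\varepsilon+zv)^2}{z},\qquad X=(\partial_\rho S)^2+\mu^2 ,\tag{7}$$

where $v(z,\vartheta)$ and $\mu^2(z,\vartheta,p)$ are analytic, also in $\varepsilon$. On the horizon,

$$\mu_h^2=m^2+\frac1\Sigma\Big[\Delta_\theta p^2+\frac{(L+Eh)^2}{D}\Big].\tag{8}$$

Let $V=2\varepsilon v(0,\vartheta)$ be the value of $U-\varepsilon^2/z$ on the horizon. Expanding Eq. (6) in $x$ gives

$$V=\frac{P^2}{\Sigma\Delta'}\Big[\frac{2P'}{P}-\frac{2r_h}{\Sigma}-\frac{\Delta''}{2\Delta'}+\frac{z_2}{z_1}\Big]+\frac{Eh(2L+Eh)}{\Sigma D}.$$

Using Eq. (4), this becomes

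$$3\Sigma V=3\varepsilon P'-\varepsilon^2\Big[\frac{\Delta''}{2}+\frac{r_h\Delta'}{\Sigma}+\frac{\Delta_\theta\dot\Sigma^2}{4\Sigma^2}\Big]+\frac{3Eh(2L+Eh)}{D}.\tag{9}$$

The term in $\dot\Sigma^2$ comes from the angular gradient of the distance to the horizon. A radial integral at fixed $\theta$ cannot produce it.

## 4 Quantum tunnelling from the hot NUT Kerr Newman Kasuya Anti de Sitter black hole

We adopt the usual tunnelling prescription [4, 7],

$$\Gamma=\exp\big[-2(\operatorname{Im}S_+-\operatorname{Im}S_-)\big]\equiv e^{-E/T}.\tag{10}$$

The outgoing and ingoing actions $S_\pm$ are continued from the interior to the exterior along a half circle below the horizon. As in [7], the circle lies outside the region where the deformation is large.

### The Hamiltonian on the horizon

We put

$$\eta=\beta\varepsilon,\qquad z=\eta\varepsilon\zeta .$$

The outgoing branch of Eqs. (5) and (7) is then exactly

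$$2\zeta\partial_\zeta S=\varepsilon\,Y(\zeta,\eta\zeta v,\beta\mu^2),\qquad Y(\zeta,c,b)=\sqrt{\zeta\Big[G\Big(\frac{(1+c)^2}{\zeta}\Big)-b\Big]}.\tag{11}$$

Let $0\le b<1/4$. In the disc $|s|<1/8$, the function $G(s)-b$ has exactly one zero, at $s=b(1-2b)$, and it is simple. The radicand of $Y(\zeta,0,b)$ therefore has no zeros, and has winding number zero, in the annulus

$$8<|\zeta|<\frac{1}{b(1-2b)}.\tag{12}$$

So $Y$ is single valued and holomorphic there, and it is real for real $\zeta$ of either sign. On compact sub-annuli, holomorphy persists under small complex changes of $c$ and $b$.

Let $\langle\cdot\rangle$ denote the constant term of a Laurent series in $\zeta$. We need $\langle\zeta^NY\rangle$ at $c=0$ for $N=0,1$. Write $\zeta=\hat\rho^2$ and $Y=\hat\rho\hat p$, so that

$$\hat\rho=[\hat X(1-2\hat X)]^{-1/2},\qquad \hat X=\hat p^2+b .$$

We integrate by parts, noting that a loop in $\hat\rho$ maps to an oppositely oriented loop in $\hat p$. With both loops taken anticlockwise,

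$$\langle\zeta^NY\rangle=\oint\frac{\hat\rho^{2N}\hat p\,d\hat\rho}{2\pi i}=\frac1{2N+1}\oint\frac{\hat\rho^{2N+1}d\hat p}{2\pi i}.$$

For small $b$ we may expand

$$\hat\rho^{2N+1}=\sum_{k\ge0}\frac{2^k(N+\frac12)_k}{k!}\,\hat X^{k-N-1/2}.$$

The coefficient of $\hat p^{-1}$ in $\hat X^{l-1/2}$ is $(\frac12)_l\,b^l/l!$ for $l\ge0$, and zero for $l<0$. Summing, and continuing analytically in $b$, we obtain the hypergeometric functions

$$\langle Y\rangle=F\big(\tfrac12,\tfrac12;1;2b\big),\qquad \langle\zeta Y\rangle=F\big(\tfrac12,\tfrac52;2;2b\big).\tag{13}$$

The identity $Y(\zeta,c,b)=(1+c)\,Y(\zeta/(1+c)^2,0,b)$ gives $\partial_cY=Y-2\zeta\partial_\zeta Y$ at $c=0$. It follows that $\langle\zeta\partial_cY\rangle=3\langle\zeta Y\rangle$.

Now let $Y_0=Y(\zeta,0,0)$, so that $\langle Y_0\rangle=1$. Equation (11) reads

$$2\zeta\partial_\zeta S=\varepsilon Y_0+\eta\,\mathcal G(\zeta,\vartheta,p),\tag{14}$$

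where

$$\mathcal G=\frac{Y(\zeta,0,\beta\mu^2)-Y_0}{\beta}+\varepsilon\,\frac{Y(\zeta,\eta\zeta v,\beta\mu^2)-Y(\zeta,0,\beta\mu^2)}{\eta}.$$

Here $v$ and $\mu^2$ are evaluated at $z=\eta\varepsilon\zeta$. We may regard $\beta$, $\varepsilon$ and $\eta$ as independent parameters. Both quotients have removable singularities, so $\mathcal G$ is holomorphic in all three.

Let $\mathcal G_0$ be the value of $\mathcal G$ at $\eta=0$. By Eq. (13), its mean $H=\langle\mathcal G_0\rangle$ is

$$H(\vartheta,p)=\frac{F(\frac12,\frac12;1;2\beta\mu_h^2)-1}{\beta}+\frac32\,V\,F\big(\tfrac12,\tfrac52;2;2\beta\mu_h^2\big).\tag{15}$$

This is the Hamiltonian on the horizon. It is explicit through Eqs. (8) and (9).

### Exact solutions

We fix the black hole and $m,q,j$, and we vary $\omega$ through $\varepsilon$. Our assumption is the following.

**(A)** *The numbers $\beta_0,\varepsilon_0\ge0$ satisfy $\beta_0\varepsilon_0=0$. At these values, $H$ has a closed level curve $\mathcal C$ in $0<\vartheta<\pi$ on which $dH\ne0$ and $\beta_0\mu_h^2<1/4$. The area enclosed by $\mathcal C$ is $2\pi J$.*

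We take $(\beta,\varepsilon)$ positive and close to $(\beta_0,\varepsilon_0)$. The case $\beta_0=0$ describes a weak deformation at any energy. The case $\varepsilon_0=0$ describes a finite deformation at low energy. In both cases $\eta$ is small.

We choose a closed annulus $\zeta_1\le|\zeta|\le\zeta_2$ that lies inside (12) for all values of $\beta_0\mu_h^2$ on $\mathcal C$. All constants below are uniform near $(\beta_0,\varepsilon_0)$.

*First step: averaging.* Equation (14) is a Hamilton-Jacobi equation with time $\frac12\ln\zeta$. Write $\mathcal G_0=H+\sum_{k\ne0}\mathcal G_{0,k}\zeta^k$ and define

$$\chi=\sum_{k\neq0}\frac{\mathcal G_{0,k}}{2k}\,\zeta^k,\qquad\text{so that}\qquad 2\zeta\partial_\zeta\chi=\mathcal G_0-H .$$

Let $C_t$ be the Hamiltonian flow of $-\eta\chi$ in the $(\vartheta,p)$ plane at fixed $\zeta$. For small $\eta$ and $0\le t\le1$, it is defined on a fixed complex neighbourhood of $\mathcal C$. The canonical transformation $C_1$ changes the action by a single-valued function, and it replaces $\mathcal G$ by

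$$\widetilde{\mathcal G}=\mathcal G\circ C_1-\int_0^1(\mathcal G_0-H)\circ C_t\,dt .$$

At $\eta=0$ we have $\widetilde{\mathcal G}=H$. At $\varepsilon=0$ we have $\mathcal G=\mathcal G_0$, and $\mathcal G_0$, $H$ and $\chi$ depend on $(\vartheta,p)$ only through $\mu_h^2$. They are then invariant under $C_t$, so again $\widetilde{\mathcal G}=H$. Consequently

$$\widetilde{\mathcal G}=H+\eta\varepsilon\,\mathcal R,$$

with $\mathcal R$ holomorphic and bounded.

*Second step: action-angle variables.* Near $\mathcal C$ there are real-analytic action-angle variables $(\varphi,\mathcal J)$, depending analytically on the parameters, in which $H=\lambda(\mathcal J)$ [16]. The frequency $\nu=d\lambda/d\mathcal J$ at $\mathcal J=J$ is real and bounded away from zero, because $dH\ne0$ on $\mathcal C$.

In these variables we seek

$$S=\frac\sigma2\ln\zeta+J\varphi+w,\qquad w=\sum_{(k,l)\neq(0,0)}w_{kl}\,\zeta^ke^{il\varphi},\tag{16}$$

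where $\sigma$ is a constant. With $u=\partial_\varphi w$, Eq. (14) becomes

$$\sigma+2\zeta\partial_\zeta w-\eta\nu\,\partial_\varphi w=\varepsilon Y_0+\eta\lambda(J)+\eta\,\mathcal N(u),\tag{17}$$

$$\mathcal N(u)=\lambda(J+u)-\lambda(J)-\nu u+\eta\varepsilon\,\mathcal R(\zeta,\varphi,J+u).$$

*Third step: convergence.* The modes of Eq. (17) with $l\ne0$ give a closed equation for $u$:

$$u_{kl}=\frac{i\eta l}{2k-i\eta\nu l}\,\mathcal N(u)_{kl}\quad(l\neq0),\qquad u_{k0}=0.\tag{18}$$

Since $k$ and $\eta\nu l$ are real, $|2k-i\eta\nu l|\ge|\eta\nu l|$. The multiplier in Eq. (18) is thus at most $1/|\nu|$ in modulus, uniformly in $k$, $l$ and $\eta$. There are no small divisors.

For a small $\delta>0$ we use the norm

$$\|f\|=\sum_{k,l}|f_{kl}|\max(\zeta_1^k,\zeta_2^k)\,e^{\delta|l|},$$

which satisfies $\|fg\|\le\|f\|\,\|g\|$. The functions $\lambda$ and $\mathcal R$ are holomorphic and bounded on a larger domain. Cauchy's estimates for their Taylor coefficients in $u$ therefore give, for small $u$ and $\tilde u$,

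$$\|\mathcal N(u)\|\le C(\|u\|^2+\eta\varepsilon),$$
$$\|\mathcal N(u)-\mathcal N(\tilde u)\|\le C(\|u\|+\|\tilde u\|+\eta\varepsilon)\,\|u-\tilde u\|.$$

When $\eta\varepsilon$ is small, the right side of Eq. (18) is a contraction of a fixed small ball. It has exactly one fixed point in that ball, and $\|u\|=O(\eta\varepsilon)$.

The modes of Eq. (17) with $l=0$ and $k\ne0$ now determine $w_{k0}$. The mode $(0,0)$ gives

$$\sigma=\varepsilon+\eta\lambda(J)+\eta\,\mathcal N(u)_{00}=\varepsilon\big[1+\beta\lambda(J)+O(\beta^2\varepsilon^2)\big].\tag{19}$$

*Fourth step: reality.* All functions in Eq. (17) are real for real arguments. If $(\sigma,w)$ is a solution, then so is $(\bar\sigma,\overline{w(\bar\zeta,\bar\varphi)})$. By uniqueness, $\sigma$ is real, and $w$ is real for real $\varphi$ and real $\zeta$ of either sign.

The transformations of the first two steps are also real at such points. Undoing them, we obtain an exact solution of Eq. (5). It has two sheets in $\theta$ joined at turning points, as any librating solution does.

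### The corrected Hawking temperature

The solution contains a closed real curve in phase space outside the horizon and another inside it. Continue $S_+=S$ from any point of the inner curve to any point of the outer one, with $\arg\zeta$ running from $-\pi$ to $0$. Only the logarithm in Eq. (16) contributes an imaginary part, so $\operatorname{Im}S_+=\pi\sigma/2$. This value depends neither on the end points nor on the radius chosen in the annulus.

Equation (5) is even in $(\partial_rS,\partial_\theta S)$, so the ingoing solution is $S_-=-S_+$. Equation (10) then gives $\Gamma=e^{-2\pi\sigma}$, and we have proved our main result.

**Result.** *Assume (A). For all positive $(\beta,\varepsilon)$ sufficiently close to $(\beta_0,\varepsilon_0)$, the untruncated equation (5) has a solution with angular action $2\pi J$ whose tunnelling probability is exactly independent of the polar angle. It is the only solution of the form (16) with $u$ small. Its temperature $T=T_0\varepsilon/\sigma$ is obtained from the convergent iteration (18), and*

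$$\boxed{\;\frac{T_0}{T}=1+\beta\lambda(J)+O\!\Big(\frac{\beta^2E^2}{\kappa^2}\Big)\;}\tag{20}$$

*where $\lambda(J)$ is the value of the Hamiltonian (15) on the level curve near $\mathcal C$ that encloses the area $2\pi J$.*

Semiclassical quantisation of the angular motion selects $J=\frac12,\frac32,\dots$.

**First order in $\beta$.** At $\beta=0$ we have $H=\frac12(\mu_h^2+3V)$. Equations (8), (9) and (20) give

$$T=T_0\Big[1-\frac\beta2\,(m^2+\lambda_1)+O(\beta^2)\Big].\tag{21}$$

The constant $\lambda_1$ is fixed by an integral between turning points,

$$\int_{\theta_1}^{\theta_2}\sqrt{\frac{\lambda_1\Sigma-\mathcal W}{\Delta_\theta}}\;d\theta=\pi J,\tag{22}$$

with

$$\mathcal W=\frac{L^2+8EhL+4E^2h^2}{D}+3\varepsilon(2r_h\omega-qQ_e)-\varepsilon^2\Big[\frac{\Delta''}{2}+\frac{r_h\Delta'}{\Sigma}+\frac{a^2D\,(n+a\cos\theta)^2}{\Sigma^2}\Big].\tag{23}$$

The term $(\partial_\theta W)^2/\Sigma$ of Eq. (1) is thus replaced by $\lambda_1=(\Delta_\theta p^2+\mathcal W)/\Sigma$, which is constant along the orbit.

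Assumption (A) holds very generally in this limit. Suppose that

$$L^2+8EhL+4E^2h^2>0\quad\text{at }\theta=0\text{ and }\theta=\pi .\tag{24}$$

For $n=Q_m=0$ this says only that $j\ne0$. Under (24), $\mathcal W\to+\infty$ at both poles, so every level set of $H$ is compact. Since $\mathcal W/\Sigma$ is rational in $\cos\theta$, all but finitely many levels are regular, and each of their components satisfies (A).

As a check, take $a=n=0$, $\Delta=r^2f$ and $P=r^2\tilde\omega$. Equation (9) gives

$$\frac32V=\frac{3\tilde\omega\tilde\omega'}{2\kappa}-\frac{f''\tilde\omega^2}{4\kappa^2},$$

and Eq. (21) agrees with Eq. (58) of [7]. For the Schwarzschild black hole, $\lambda_1=(J+|j|)^2/r_h^2+4\omega^2$.

**Sign of the correction.** Let the black hole approach an extremal one with $\Delta''>0$. Keep $E,j,q,m$ and $J$ fixed, and suppose that (24) holds in the limit. Then $\varepsilon\to\infty$, and eventually

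$$\mathcal W\le \frac{C}{\sin^2\theta}-\frac{\varepsilon^2\Delta''}{4}.$$

Suppose that $\lambda_1\ge-m^2$. The classically allowed region then contains every angle outside two polar caps of size $O(1/\varepsilon)$. Within the caps $\mathcal W/\Sigma$ is monotonic, because the derivative of its singular term is at least of order $\varepsilon^3$, while that of the rest is $O(\varepsilon^2)$. The level set is therefore a single curve, and Eq. (22) makes $J$ grow at least linearly with $\varepsilon$. This contradicts our choice of fixed $J$.

Hence $m^2+\lambda_1<0$ near extremality, and a small GUP deformation *raises* the temperature of these modes. Corrections of either sign were noted earlier for static black holes [7] and for axial emission [11].

**All orders in $\beta$ at low energy.** As $\varepsilon\to0$ we have $V\to0$, and $H$ becomes an increasing function of $\mu_h^2$. Let $\bar\mu^2$ be the value of $\mu_h^2$ on its level curve of area $2\pi J$. Gauss's formula for the arithmetic-geometric mean (AGM) turns Eq. (20) into

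$$\lim_{E\to0}\frac{T}{T_0}=\operatorname{AGM}\Big(1,\sqrt{1-2\beta\bar\mu^2}\Big),\qquad 0\le\beta\bar\mu^2<\tfrac14 .\tag{25}$$

This range covers the whole branch on which the right side of Eq. (5) increases with $X$. The first-order term, $-\beta\bar\mu^2/2$, has the structure of Eq. (1). This identifies the low-energy limit as the regime that Eq. (1) approximates.

Equation (5) is unchanged when $S,\omega,j,m,q$ are multiplied by a constant and $\beta$ is divided by its square. Low energy here therefore means that $\varepsilon$ is small compared with the angular actions, which is compatible with the WKB condition $\varepsilon\gg1$.

### First order beyond the WKB approximation

Typical Hawking quanta have $\varepsilon\sim1$, so we also treat the wave equation itself. For a mode proportional to $e^{-i\omega t+ij\phi}$, we take

$$U\Psi=\hat X(1-2\beta\hat X)\Psi .$$

The operator $\hat X$ is obtained from Eq. (6) by replacing the derivative terms with $-(-g)^{-1/2}\partial_i\sqrt{-g}\,g^{ik}\partial_k$, where $i,k\in\{r,\theta\}$. With this ordering, $\beta=0$ gives the covariant Klein-Gordon equation. In the coordinates of Section 2,

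$$\hat X=-\partial_\rho^2-\Big(\frac1\rho+B\rho+O(\rho^3)\Big)\partial_\rho+\hat\mu_h^2+O(z),$$

$$\hat\mu_h^2=m^2-\frac1{\sin\theta}\,\partial_\theta\frac{\Delta_\theta\sin\theta}{\Sigma}\,\partial_\theta+\frac{(L+Eh)^2}{\Sigma D}.$$

To find $B$, we evaluate $\Box z=4+2Bz+\dots$ in the coordinates $(r,\theta)$ and use Eq. (4). This gives

$$2\Sigma B=\frac{\Delta''}{3}+\frac{2r_h\Delta'}{3\Sigma}-\frac{4\Delta_\theta\dot\Sigma^2}{3\Sigma^2}+\frac{\partial_\theta(\Delta_\theta\dot\Sigma\sin\theta)}{\Sigma\sin\theta}.$$

We work with formal series in $z$. Put $\mathcal L=\hat X-U$ and $\mathcal A=\hat\mu_h^2-V$. For any $f(\vartheta)$,

$$\mathcal L(\rho^\alpha f)=-(\alpha^2+\varepsilon^2)\rho^{\alpha-2}f+\rho^\alpha(\mathcal A-\alpha B)f+O(\rho^{\alpha+2}).$$

For $\alpha=i\varepsilon+2k$, the leading factor is $-4k(k+i\varepsilon)$, which vanishes only at $k=0$. Each $f$ therefore defines a unique outgoing solution of the undeformed equation,

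$$\Psi_0[f]=\rho^{i\varepsilon}(f+zf_1+\dots),\qquad f_1=\frac{(\mathcal A-i\varepsilon B)f}{4(1+i\varepsilon)}.$$

Since $\hat X^2\Psi_0=\mathcal L(U\Psi_0)+U^2\Psi_0$, the substitution $\Psi=\Psi_0+\beta(2U\Psi_0+\Psi_1)$ leaves $\mathcal L\Psi_1=2U^2\Psi_0$ at first order. We solve this with

$$\Psi_1=\rho^{i\varepsilon}\big(z^{-1}f_{-1}+\dots\big)+i\ln\rho\;\Psi_0[\tilde f].$$

The two most singular orders give

$$-4(1-i\varepsilon)f_{-1}=2\varepsilon^4f,$$
$$\big[\mathcal A+(2-i\varepsilon)B\big]f_{-1}+2\varepsilon\tilde f=2\varepsilon^4f_1+4\varepsilon^2Vf ,$$

and all higher orders can be solved recursively. Eliminating $f_{\pm1}$, we find $\tilde f=\varepsilon\hat Hf$, where

$$\hat H=\frac{\varepsilon^2(\hat\mu_h^2+B)+(4+3\varepsilon^2)V}{2(1+\varepsilon^2)}.\tag{26}$$

To first order in $\beta$, the solution is $\rho^{i\sigma}$ times a single-valued series precisely when $\hat Hf=\hat\lambda f$, and then $\sigma=\varepsilon(1+\beta\hat\lambda)$. The same continuation as before gives

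$$T=T_0\,(1-\beta\hat\lambda).\tag{27}$$

The operator $\hat H$ is a real Sturm-Liouville operator, symmetric for the area measure $\sin\theta\,d\theta$. If its potential is bounded below, as it always is for $n=0$, its Friedrichs extension has a real discrete spectrum and a complete set of eigenfunctions. In the WKB limit, $\hat H$ reduces to $\frac12(\mu_h^2+3V)$, and Eq. (27) reduces to Eq. (21).

## 5 Discussion and conclusion

We have determined the GUP-corrected tunnelling temperature of the HNKNK AdS black hole while keeping the coupling between radial and angular motion. Rotation rules out separated solutions. In their place we constructed exact solutions, labelled by an angular action, whose tunnelling probability is the same at all angles. Their temperature is given by Eq. (20), which is summed to all orders in $\beta\mu_h^2$ and has a controlled remainder.

Three explicit formulae follow. Equations (21)-(23) give the complete first-order correction and replace Eq. (1). Equation (25) gives the low-energy temperature at finite $\beta$. Equation (27) extends the first-order result to quanta of thermal energy. The same formulae cover the Kerr and Kerr-Newman black holes, for which earlier treatments fixed the polar angle [8, 11].

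The corrected temperature depends on the emitted mode, and near extremality it can exceed $T_0$. A general slowing of evaporation therefore cannot be inferred from this model. Nor does a mode-dependent temperature by itself define a heat capacity of the black hole, and we have not used it to compute one.

The scope of the results is as follows. Like the earlier work, they assume the dragging frame as the preferred frame and take Eq. (10) as the definition of the temperature. The exact construction requires $\beta E/\kappa$ to be small, and we have not computed the threshold. It does not cover orbits that reach the axis or a Misner string. Equation (27) is a first-order result for the stated operator ordering. Future work could treat fields with spin and higher-dimensional horizons, where the Hamiltonian on the horizon need not be integrable.
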